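\documentclass[reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=red,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[A Poincar\'e inequality does not make a quasisphere]{A sphere with doubling area and a Poincar\'e inequality that is not a quasisphere}
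\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a geodesic, linearly locally connected metric $2$-sphere whose Hausdorff $2$-measure is doubling and supports a $1$-Poincar\'e inequality, but no open subset of which embeds quasisymmetrically in the standard sphere. Its failure to be Ahlfors $2$-regular can be made slower than any prescribed unbounded function. This strengthens a recent theorem of Romney and shows that the volume hypothesis of the Bonk--Kleiner theorem is optimal, even in the presence of the strongest Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By the uniformization theorem, every Riemannian $2$-sphere is conformally equivalent to the round one. For spheres that carry only a metric, the natural substitute for a conformal map is a quasisymmetric one, and a metric space quasisymmetrically equivalent to the round sphere $\mathbb{S}^2$ is called a \textit{quasisphere}. The basic criterion for recognizing quasispheres is due to Bonk and Kleiner \cite{BK02}.

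\begin{thm}[Bonk--Kleiner]\label{thm:BK}
Every Ahlfors $2$-regular, linearly locally connected metric sphere is a quasisphere.
\end{thm}

Linear local connectedness is necessary here, while Ahlfors regularity is not. Ntalampekos \cite{Nta25} proved that a quasisphere of finite area (Hausdorff $2$-measure) is Loewner. He also proved that, conversely, a doubling Loewner sphere is a quasisphere if it is reciprocal in the sense of Rajala \cite{Raj17}, and he asked whether reciprocity can be dropped \cite[Question 1.6]{Nta25}. Romney \cite{Rom26} recently showed that it cannot: there is a doubling, linearly locally connected, Loewner sphere of finite area that is not a quasisphere.

The spheres of Theorem \ref{thm:BK} have much more structure than this. Their area is a doubling \emph{measure}, and by a theorem of Semmes \cite{Sem96} they support a $1$-Poincar\'e inequality. These are the standard hypotheses of analysis on metric spaces, and on a linearly locally connected sphere they imply the doubling and Loewner properties. Romney's theorem therefore leaves the following question open.

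\begin{ques}\label{ques:main}
Does Theorem \ref{thm:BK} remain true if Ahlfors regularity is replaced by the assumption that the area is doubling and supports a Poincar\'e inequality? Does it help to assume also that Ahlfors regularity fails only by a slowly growing factor, such as an iterated logarithm?
\end{ques}

We show that both answers are negative, however slowly the factor grows. Write $\Theta(p,r)=\Ha^2(B(p,r))/r^2$.

\begin{thm}\label{thm:main}
Let $\omega\colon[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a geodesic, linearly locally connected metric sphere $X$, with $\diam X\le 1$, that has the following properties.
\begin{enumerate}
\item The measure $\Ha^2$ is finite and doubling. For all $p\in X$ and $0<r\le R\le\diam X$,
\[
\frac1C\le\Theta(p,r)\le C\omega(1/r)\qquad\text{and}\qquad \frac{1}{C\omega(R/r)}\le\frac{\Theta(p,r)}{\Theta(p,R)}\le C\omega(R/r).
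\]
\item The space $(X,\Ha^2)$ supports a $1$-Poincar\'e inequality and is Loewner.
\item No nonempty open subset of $X$ embeds quasisymmetrically in an Ahlfors $2$-regular metric space. In particular, $X$ is not a quasisphere.
\end{enumerate}
The constant $C$, and the constants for doubling, linear local connectedness and the Poincar\'e inequality, are absolute.
\end{thm}

Since a space with a doubling measure is doubling, this contains the main theorem of \cite{Rom26}. The hypothesis on $\omega$ cannot be weakened: for bounded $\omega$, property (1) is Ahlfors regularity and Theorem \ref{thm:BK} applies. The exponent in (2) is also optimal, as the $1$-Poincar\'e inequality implies the $p$-Poincar\'e inequality for all $p\geq1$. The space $X$ is moreover bi-Lipschitz equivalent to $\mathbb{S}^2$ up to the factor $\omega$; see Remark \ref{rem:lipschitz}. We do not know whether a sphere as in Theorem \ref{thm:main} can be found inside a Euclidean space.

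Romney starts from a non-quasisphere built on the slit carpets of \cite{MW13,HL23} and makes it Loewner by the quasisymmetric collapsing of \cite{Rom19}. Our construction is different. We keep Lebesgue measure fixed and vary a Riemannian metric $dx^2+s^2\,dy^2$ on the plane, where $0<s<1$. The weight $s$ is repeatedly multiplied by a factor that oscillates rapidly across diagonal lines of the current metric. The key fact, Lemma \ref{lemm:key}, is that this operation preserves lower bounds on the lengths of paths, with an arbitrarily small loss, both for the metric itself and for a dual metric that measures perimeter. The Poincar\'e inequality follows from these two bounds. Meanwhile $\log s$ behaves like a symmetric random walk whose steps vanish as $s\to1$. Thus $s\to1$ almost everywhere, which makes the area of the limit comparable to Lebesgue measure. But in every open set the walk also makes arbitrarily long excursions near $s=0$. Each step of such an excursion reduces a certain conformal energy by a definite factor, and this rules out quasisymmetric embeddings.

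Several ingredients have precedents. Iterated lamination is a standard tool in homogenization and convex integration; see \cite{Mul99}. Random walk weights are used to produce singular metrics in \cite{Rom19}. The derivation of a Poincar\'e inequality from topology and the coarea formula is in the spirit of \cite{Sem96}, and our final length--area argument is a form of the discrete modulus method of \cite{Tys98,BK02}. Wu \cite{Wu18} showed earlier that the obstruction to being a quasisphere can be spread so thinly over scales that all weak tangents are Euclidean. For recent work on other unusual Poincar\'e structures on the plane, prompted by questions of Kleiner and Schioppa, see \cite{DEB24,EBM26}.

Section \ref{sec:background} collects definitions and the results we quote. Section \ref{sec:lamination} constructs the sequence of weights. Section \ref{sec:limit} studies the limit space and proves Theorem \ref{thm:main}.

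\section{Background}\label{sec:background}

A \textit{metric sphere} is a metric space homeomorphic to $\mathbb{S}^2$. We write $B(p,r)$ for an open ball and $\Ha^2$ for Hausdorff $2$-measure, normalized to agree with Lebesgue measure in the Euclidean plane. The Lebesgue measure of $E\subset\R^2$ is $|E|$, and integrals over planar sets are taken with respect to it unless we say otherwise. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $a\simeq b$ means $ca\le b\le Ca$.

\begin{defi}
A topological embedding $F\colon X\to Y$ between metric spaces is \textit{quasisymmetric} if there is a homeomorphism $\eta\colon[0,\infty)\to[0,\infty)$ such that $d_X(p,q)\le t\,d_X(p,q')$ implies $d_Y(F(p),F(q))\le\eta(t)\,d_Y(F(p),F(q'))$.
\end{defi}

For such a map and bounded sets $E\subset E'\subset X$ with $\diam E>0$, we have \cite[Proposition 10.8]{Hei01}
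\begin{equation}\label{eq:qsdiam}
\diam F(E')\le 2\eta\Big(\frac{\diam E'}{\diam E}\Big)\diam F(E).
\end{equation}

A space $X$ is \textit{Ahlfors $2$-regular} if $\Theta(p,r)$ is bounded above and below by positive constants for $p\in X$ and $0<r\le\diam X$. A measure $\mu$ is \textit{doubling} if balls have positive finite measure and $\mu(B(p,2r))/\mu(B(p,r))$ is bounded.

\begin{defi}
The space $X$ is \textit{linearly locally connected} if, for some $\lambda\ge1$ and all $p$ and $r$, any two points of $B(p,r)$ lie in a continuum in $B(p,\lambda r)$, and any two points outside $B(p,r)$ lie in a continuum outside $B(p,r/\lambda)$. It is \textit{linearly locally contractible} if, for some $\lambda\ge1$, every ball $B(p,r)$ with $r\le\diam X/\lambda$ is contractible in $B(p,\lambda r)$.
\end{defi}

For metric spheres the second property implies the first, quantitatively \cite[Lemma 2.5]{BK02}.

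A Borel function $\rho\ge0$ is an \textit{upper gradient} of $u$ if $|u(p)-u(q)|\le\int_\gamma\rho$ for every rectifiable path $\gamma$ with endpoints $p$ and $q$. We write $u_B$ for the mean of $u$ over $B$.

\begin{defi}
The space $(X,\mu)$ supports a \textit{$1$-Poincar\'e inequality} if there are $L,\lambda\ge1$ such that
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le \frac{Lr}{\mu(\lambda B)}\int_{\lambda B}\rho\,d\mu
\]
for every ball $B$ of radius $r$, every locally integrable $u$ and every upper gradient $\rho$ of $u$.
\end{defi}

For continua $E,F\subset X$, let $\Mod\Gamma(E,F)$ be the infimum of $\int\rho^2\,d\Ha^2$ over Borel functions $\rho\geq0$ with $\int_\gamma\rho\ge1$ for every rectifiable path $\gamma$ from $E$ to $F$.

\begin{defi}
The space $X$ is \textit{Loewner} if there is $\varphi\colon(0,\infty)\to(0,\infty)$ such that $\Mod\Gamma(E,F)\ge\varphi(t)$ for all disjoint nondegenerate continua with $d_X(E,F)\le t\min\{\diam E,\diam F\}$.
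\end{defi}

We use three standard results.

\begin{thm}\label{thm:quoted}
Let $X$ be a proper geodesic space with a doubling measure $\mu$.
\begin{itemize}
\item[(a)] \cite[Theorem 2]{Kei03} If the $1$-Poincar\'e inequality holds for Lipschitz functions $u$ with $\rho=\Lip u$, the pointwise Lipschitz constant, then it holds in general, quantitatively.
\item[(b)] \cite[Theorem 3]{Kei03}, see also \cite[Section 9]{Che99}. If $(X,\mu)$ is a pointed measured Gromov--Hausdorff limit of proper geodesic spaces that have doubling measures and $1$-Poincar\'e inequalities with uniform constants, then it supports a $1$-Poincar\'e inequality, quantitatively.
\item[(c)] \cite[Theorem 5.7]{HK98} If $\mu=\Ha^2$, the function $\Theta(p,r)$ is bounded below by a positive constant for $r\le\diam X$, and $(X,\mu)$ supports a $1$-Poincar\'e inequality, then $X$ is Loewner.
\end{itemize}
\end{thm}

\section{Laminated metrics on the plane}\label{sec:lamination}

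\subsection{Weights and lamination}

Points of $\R^2$ are written $z=(x,y)$. Let $G$ be the group of maps $z\mapsto\pm z+k$ with $k\in\Z^2$. The quotient $\R^2/G$ is a topological sphere. The images under $G$ of the rectangle $Q=(0,\frac12)\times(0,1)$ are pairwise disjoint and cover almost all of the plane.

A \textit{weight} is a smooth, positive, $G$-invariant function $s$ on $\R^2$. It determines two Riemannian metrics,
\[
dx^2+s^2\,dy^2\qquad\text{and}\qquad s^{-2}\,dx^2+dy^2,
\]
with distance functions $d_s$ and $d_s^*$ respectively. Passing from one to the other amounts to exchanging $x$ with $y$ and $s$ with $1/s$. We call this operation \textit{duality}. The norm of the gradient in the first metric is $|\nabla u|_s=(u_x^2+s^{-2}u_y^2)^{1/2}$.

An \textit{amplitude} is a smooth $G$-invariant function $t$ with $|t|\le\frac1{10}$. A \textit{phase} for $s$ and $t$ is a smooth $G$-invariant function $\Phi$, defined on a $G$-invariant open set $W\supset\supp t$, such that
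\begin{equation}\label{eq:phase}
\Phi_x\ne0\qquad\text{and}\qquad\nabla\Phi=\Phi_x\cdot(1,s).
\end{equation}
A phase exists whenever $\supp t$ lies in the union $W$ of the images of $Q$. Indeed, for $z\in Q$ let $\Phi(z)$ be the height at which the solution of $dy/dx=-1/s$ through $z$ meets the line $x=0$. Then $\Phi_y>0$ and $\Phi_x=\Phi_y/s$, and we extend $\Phi$ to $W$ by $G$-invariance.

\begin{defi}
For $\theta\in\R$ put
\[
g(z,\theta)=t(z)\cos\theta,\qquad m=\frac{1+g}{1-g}.
\]
For $\eps>0$, the \textit{lamination} of $s$ is the weight $s^\eps(z)=s(z)\,m(z,\Phi(z)/\eps)$, which is understood to equal $s$ off $\supp t$.
\end{defi}

Note that $\frac12\le m\le2$. Under duality, a lamination becomes a lamination with the same phase and with amplitude $-t$.

We write $\langle\cdot\rangle$ for the mean over $\theta\in[0,2\pi]$. Pairing $\theta$ with $\theta+\pi$ gives
\begin{equation}\label{eq:means}
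\langle\log m\rangle=0,\qquad\langle m\rangle=\Big\langle\frac{1+g^2}{1-g^2}\Big\rangle\ge1+t^2 .
\end{equation}
If $K\subset W$ is compact and $u(z,\theta)$ is continuous and $2\pi$-periodic in $\theta$, then
\begin{equation}\label{eq:averaging}
\lim_{\eps\to0}\int_Ku(z,\Phi(z)/\eps)\,dz=\int_K\langle u\rangle\,dz .
\end{equation}
To see this, approximate $u$ by trigonometric polynomials in $\theta$ and apply the Riemann--Lebesgue lemma in the local coordinates $(\Phi,y)$.

\subsection{A distance that lamination does not decrease}

Lamination creates shortcuts for $d_s$, and we must show that their effect does not accumulate. For this we replace $d_s$ by a comparable distance. Fix $A=1/100$.

\begin{defi}
A \textit{test function} for the weight $s$ is a function $f\in C_c^\infty(\R^2)$ such that
\[
f_x^2+\frac{|f_y|}{As}<1\quad\text{on }\R^2.
\]
Let $\delta_s(z,w)$ be the supremum of $|f(z)-f(w)|$ over all test functions for $s$. Define $\delta_s^*$ from $\delta_s$ by duality.
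\end{defi}

Both $\delta_s$ and $\delta_s^*$ are $G$-invariant and satisfy the triangle inequality. Moreover,
\begin{equation}\label{eq:comparable}
\tfrac A2\,d_s\le\delta_s\le d_s\qquad\text{and}\qquad\tfrac A2\,d^*_s\le\delta^*_s\le d^*_s.
\end{equation}
The upper bound for $\delta_s$ holds because test functions satisfy $|\nabla f|_s<1$. For the lower bound, note that every $f\in C_c^\infty(\R^2)$ with $|\nabla f|_s\le2A/3$ is a test function. This applies to fine mollifications of $\frac A2\max\{d_s(z,w)-d_s(z,\cdot),0\}$.

\begin{lemm}\label{lemm:key}
Fix a weight, an amplitude, a phase and a number $\kappa>0$. For all sufficiently small $\eps$,
\[
\delta_{s^\eps}(z,w)\ge\delta_s(z,w)-\kappa\quad\text{and}\quad\delta^*_{s^\eps}(z,w)\ge\delta^*_s(z,w)-\kappa\qquad\text{whenever }|z-w|\le3.
\]
\end{lemm}

\begin{proof}
By duality it suffices to treat $\delta$. The functions $\delta_{s^\eps}$ are periodic and, by \eqref{eq:comparable}, Lipschitz uniformly in $\eps$. So it is enough to prove the inequality for each fixed pair $z,w$. We do this by showing that every test function $f$ for $s$ is the uniform limit, as $\eps\to0$, of test functions $f^\eps$ for $s^\eps$.

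Put $\alpha=f_x$ and $b=f_y/(As)$. Since $f$ has compact support, $\sup(\alpha^2+|b|)<1$. Let $\lambda=2A\alpha\sgn b$, and define functions of $(z,\theta)$ by
\[
\xi_0=\frac{m-1}{1+\lambda m}=\frac{2g}{(1+\lambda)-(1-\lambda)g},\qquad\xi=\xi_0-\langle\xi_0\rangle,\qquad\zeta=b\,\xi .
\]
As $|\lambda|\le\frac1{50}$ and $|g|\le\frac1{10}$, the second denominator is at least $\frac45$. Hence $|\xi|\le5|t|\le\frac12$. Pairing $\theta$ with $\theta+\pi$, we find
\[
\langle\xi_0\rangle=\Big\langle\frac{2(1-\lambda)g^2}{(1+\lambda)^2-(1-\lambda)^2g^2}\Big\rangle\ge\frac{1-\lambda}{(1+\lambda)^2}\,t^2\ge\frac{t^2}2 .
\]
Since $|b+\zeta|=|b|(1+\xi)$ and $1+\lambda m\ge\frac12$, it follows that
\begin{align*}
(\alpha+A\zeta)^2+\frac{|b+\zeta|}{m}-\alpha^2-|b|
&=\frac{|b|}m\Big((1+\lambda m)\xi-(m-1)+A^2|b|m\xi^2\Big)\\
&=\frac{|b|}m\Big(-(1+\lambda m)\langle\xi_0\rangle+A^2|b|m\xi^2\Big)\\
&\le\frac{|b|}m\Big(-\frac{t^2}4+\frac{t^2}{200}\Big)\le0 .
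\end{align*}
Therefore
\begin{equation}\label{eq:margin}
\sup_{z,\theta}\Big((\alpha+A\zeta)^2+\frac{|b+\zeta|}m\Big)<1 .
\end{equation}

The function $\zeta$ is continuous, because $\xi$ is bounded and is continuous where $b\ne0$. It satisfies $\langle\zeta\rangle=0$ and vanishes unless $z\in\supp f\cap\supp t$. After mollifying, we may assume that $\zeta$ is smooth, while it still satisfies \eqref{eq:margin}, has mean zero, and vanishes for $z$ outside a compact subset of $W$. Then $\Xi(z,\theta)=\int_0^\theta\zeta(z,\theta')\,d\theta'$ is smooth and periodic in $\theta$. Set
\[
f^\eps(z)=f(z)+\frac{\eps A}{\Phi_x(z)}\,\Xi(z,\Phi(z)/\eps).
\]
Clearly $f^\eps\to f$ uniformly. By \eqref{eq:phase} we have $\nabla f^\eps=\nabla f+A\zeta\cdot(1,s)+O(\eps)$, where $\zeta$ is evaluated at $\theta=\Phi/\eps$. That is,
\[
f_x^\eps=\alpha+A\zeta+O(\eps),\qquad\frac{f^\eps_y}{As^\eps}=\frac{b+\zeta}m+O(\eps).
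\]
By \eqref{eq:margin}, $f^\eps$ is a test function for $s^\eps$ when $\eps$ is small.
\end{proof}

\subsection{The sequence of weights}\label{sec:sequence}

Fix $\omega$ as in Theorem \ref{thm:main}. We construct weights $0<s_n<1$ and radii $r_n>0$, starting from $s_0\equiv\frac12$ and $r_0=1$. Each weight defines a family of \textit{boxes}
\[
P_n(z,r)=[x-r,x+r]\times\Big[y-\frac r{s_n(z)},\,y+\frac r{s_n(z)}\Big],\qquad z=(x,y).
\]
For a box $P$, we let $5P$ denote the concentric rectangle with sides five times as long.

Step $n$ produces $s_{n+1}$ and $r_{n+1}$ from $s_n$ and $r_n$. Choose $\chi_n\in C_c^\infty(Q)$ with $0\le\chi_n\le1$, and extend it by $G$-invariance. Let $s_{n+1}$ be the lamination of $s_n$ with amplitude
\[
t_n=\chi_n\,(1-s_n)/10,
\]
a phase $\Phi_n$, and a parameter $\eps_n$. Then
\begin{equation}\label{eq:ratio}
\tfrac12\le s_{n+1}/s_n\le2,\qquad s_{n+1}\le s_n\,\frac{11-s_n}{9+s_n}<1 .
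\end{equation}
By Lemma \ref{lemm:key}, \eqref{eq:means} and \eqref{eq:averaging}, the following hold once $\eps_n$ is small enough.
\begin{itemize}
\item[(E1)] $\delta_{s_{n+1}}\ge\delta_{s_n}-Ar_n/32$ and $\delta^*_{s_{n+1}}\ge\delta^*_{s_n}-Ar_n/32$ for all pairs of points with $|z-w|\le3$.
\item[(E2)] $\int_Q\log s_{n+1}\ge\int_Q\log s_n-2^{-n}$ and $\int_Qs_{n+1}\ge\int_Qs_n(1+t_n^2)-2^{-n}$.
\end{itemize}
After fixing $\eps_n$, we choose $r_{n+1}$ so small that the following hold.
\begin{itemize}
\item[(R1)] $r_{n+1}\le r_n/4$ and $\omega(r_n/r_{n+1})\ge2^{n+1}$.
\item[(R2)] $\max s_{n+1}\le2\min s_{n+1}$ on every box $P_{n+1}(z,r_{n+1})$.
\end{itemize}

We are still free to choose $\chi_n$ and to decrease $\eps_n$ and $r_{n+1}$. We use this freedom to plant obstructions to quasisymmetric embedding. Let $U_1,U_2,\dots$ be the open disks with rational center and radius whose closures lie in $Q$.

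\begin{prop}\label{prop:obstruction}
The construction can be carried out so that, for each $z\in Q$, we have $\chi_n(z)=1$ for all large $n$, and so that the following holds. For each $j\ge1$ there are indices $n<N$, a number $a\in(r_{n+1},r_n]$, a box $T=P_n(z_j,a)\subset U_j$, a rectangle $T'\subset T$ and a smooth function $\psi$ on $U_j$ with these two properties.
\begin{itemize}
\item[(a)] For $|\tau|\le a/4$, the set $T'\cap\{\psi=\tau\}$ contains a continuum whose projection to the $x$-axis has length $a/4$.
\item[(b)] If the boxes $P^i=P_N(w_i,r_N)$ are pairwise disjoint and $w_i\in T'$, then $5P^i\subset T$ and
\[
\sum_i\big(\osc_{5P^i}\psi\big)^2\le C\,(0.999)^j a^2 .
\]
\end{itemize}
\end{prop}

\begin{proof}
We group the steps into consecutive finite blocks, one for each $j$. Throughout block $j$ we take $\chi_n=1$ on $U_1\cup\dots\cup U_j$. This gives the first assertion. Block $j$ has two parts.

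\smallskip
\textit{Part 1: making the weight small.} Let $\mu_n=\inf_{U_j}s_n\in(0,1)$. For any $z\in U_j$ there are points $z_\eps\to z$ with $\cos(\Phi_n(z_\eps)/\eps)=-1$. At these points the laminated weight tends to
\[
s_n(z)\frac{1-t_n(z)}{1+t_n(z)}\le s_n(z)\Big(1-\frac{1-s_n(z)}{10}\Big).
\]
So a small $\eps_n$ gives $\mu_{n+1}\le\mu_n(1-(1-\mu_n)/20)$. After finitely many such steps we reach an index $n$ and a point $z_j=(x_j,y_j)\in U_j$ with
\[
\sigma:=s_n(z_j)<2^{-j-2}.
\]
Choose $a\le r_n$ so small that $T=P_n(z_j,a)\subset U_j$ and $|s_n-\sigma|<2^{-j}\sigma$ on $T$. In the next step we will require $r_{n+1}<a$. Note that $|T|=4a^2/\sigma$. Let
\[
T'=\{|x-x_j|\le a/8,\ \sigma|y-y_j|\le a/2\}.
\]

\smallskip
\textit{Part 2: reducing the energy.} We perform $j$ more steps, ending with the weight $s_N$, where $N=n+j$. For $n\le k\le N$, \eqref{eq:ratio} gives $2^{-j-1}\sigma\le s_k\le\frac12$ on $T$. In particular $t_k\ge\frac1{20}$ on $T$ for $k<N$. Start with $\psi_n=\sigma(y-y_j)-(x-x_j)$ and $q_n=1$. Writing $g_k=t_k\cos(\Phi_k/\eps_k)$, define on $U_j$
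\[
\psi_{k+1}=\psi_k+\frac{\eps_kt_kq_k}{\partial_x\Phi_k}\sin(\Phi_k/\eps_k),\qquad q_{k+1}=q_k(1-g_k).
\]
By \eqref{eq:phase} and the definition of $s_{k+1}$,
\[
\nabla\psi_{k+1}=\nabla\psi_k+q_kg_k\cdot(1,s_k)+O(\eps_k),\qquad q_{k+1}\cdot(-1,s_{k+1})=q_k\cdot(-1,s_k)+q_kg_k\cdot(1,s_k).
\]
The implicit constant depends only on choices made before $\eps_k$. Thus the error $e_k=\nabla\psi_k-q_k\cdot(-1,s_k)$ satisfies $e_{k+1}=e_k+O(\eps_k)$ on $T$, and $e_n=(0,\sigma-s_n)$. Furthermore,
\[
s_{k+1}q_{k+1}^2=s_kq_k^2(1-g_k^2),\qquad\langle1-t_k^2\cos^2\theta\rangle\le1-\tfrac1{800}<0.999\quad\text{on }T.
\]
Using \eqref{eq:averaging}, we can therefore take each $\eps_k$ so small that
\[
|e_{k+1}|<2^{-j}\sigma\ \text{ and }\ |\psi_{k+1}-\psi_n|<a/8\ \text{ on }T,\qquad\int_Ts_{k+1}q_{k+1}^2\le0.999\int_Ts_kq_k^2 .
\]

Put $\psi=\psi_N$. Then $\psi>a/4$ on the top side of $T'$ and $\psi<-a/4$ on the bottom side. For $|\tau|\le a/4$ the level set $\{\psi=\tau\}$ separates these sides in $T'$, so it contains a continuum joining the other two. This proves (a).

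For (b), write $s=s_N$ and consider the positive continuous function
\[
H=s\,\psi_x^2+\psi_y^2/s+2^{-j}\sigma .
\]
On $T$ we have $H\le4sq_N^2+2|e_N|^2/s+2^{-j}\sigma\le4sq_N^2+5\cdot2^{-j}\sigma$. Since $\int_Ts_nq_n^2\le8a^2$, it follows that
\begin{equation}\label{eq:energy}
\int_TH\le52\,(0.999)^ja^2 .
\end{equation}
The radius $r_N$ is chosen after $\psi$ and $s_N$. We take it so small that, for every $w\in T'$ and $P=P_N(w,r_N)$, the rectangle $5P$ lies in $T$, and $H$ and $s$ each vary on it by a factor of at most $2$. On $5P$ we then have $|\psi_x|\le2(H(w)/s(w))^{1/2}$ and $|\psi_y|\le2(H(w)s(w))^{1/2}$. Hence
\[
(\osc_{5P}\psi)^2\le1600\,r_N^2\,\frac{H(w)}{s(w)}=400\,H(w)\,|P|\le800\int_PH .
\]
Summing over disjoint boxes and applying \eqref{eq:energy} proves (b).
\end{proof}

From now on we fix a construction as in Proposition \ref{prop:obstruction}.

\begin{lemm}\label{lemm:ae}
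We have $s_n\to1$ almost everywhere.
\end{lemm}

\begin{proof}
Since $0<s_n<1$, summing the inequalities in (E2) gives
\[
\sum_n\int_Qs_nt_n^2<\infty\qquad\text{and}\qquad\sup_n\int_Q|\log s_n|<\infty .
\]
At each point of $Q$ we have $\chi_n=1$ for large $n$. So the first bound shows that $s_n(1-s_n)^2\to0$ almost everywhere in $Q$. At such a point, the sequence $s_n$ accumulates only at $0$ and $1$, and by \eqref{eq:ratio} it must converge to one of them. By the second bound and Fatou's lemma, the limit is $0$ only on a null set.
\end{proof}

\section{The limit space}\label{sec:limit}

\subsection{Uniform estimates for the smooth metrics}

For $r>0$, let $n(r)$ be the least $n\ge0$ with $r>r_{n+1}$. Fix $N\in\{0,1,\dots,\infty\}$ and put
\[
\sigma(z,r)=s_n(z),\qquad P(z,r)=P_n(z,r),\qquad\text{where }n=\min\{n(r),N\}.
\]
Thus $|P(z,r)|=4r^2/\sigma(z,r)$. We will see that $P(z,r)$ approximates the ball of radius $r$ about $z$. First we record that $\sigma$ varies slowly:
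\begin{gather}
\max\Big\{\frac{\sigma(z,r)}{\sigma(z,R)},\frac{\sigma(z,R)}{\sigma(z,r)}\Big\}\le2\min\big\{(R/r)^{1/2},\,\omega(R/r)\big\}\qquad\text{if }r\le R,\label{eq:slowr}\\
\tfrac12\le\frac{\sigma(w,r)}{\sigma(z,r)}\le2\qquad\text{if }w\in P(z,r).\label{eq:slowz}
\end{gather}
Indeed, if $k=n(r)-n(R)$, then the left side of \eqref{eq:slowr} is at most $2^k$ by \eqref{eq:ratio}. If $k\ge2$, then $R/r\ge r_{n(R)+1}/r_{n(r)}$, so (R1) gives $R/r\ge4^{k-1}$ and $\omega(R/r)\ge2^{n(r)}\ge2^k$. The estimate \eqref{eq:slowz} follows from (R2) and the constancy of $s_0$. As consequences of \eqref{eq:slowr},
\begin{equation}\label{eq:nest}
P(z,r)\subset P(z,4r),\qquad5P(z,r)\subset P(z,100r),\qquad|P(z,4r)|\simeq|P(z,r)|.
\end{equation}

In the rest of this subsection $N$ is finite. We abbreviate $d_{s_k}$, $d^*_{s_k}$, $\delta_{s_k}$ to $d_k$, $d_k^*$, $\delta_k$. No constant depends on $N$.

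\begin{lemm}\label{lemm:exit}
If $w$ is not an interior point of $P(z,r)$, then
\[
d_N(z,w)\ge cr\qquad\text{and}\qquad d_N^*(z,w)\ge cr/\sigma(z,r).
\]
\end{lemm}

\begin{proof}
We may assume that $w\in\partial P(z,r)$. Let $n=\min\{n(r),N\}$ and $\sigma=\sigma(z,r)$. On $P(z,r)$, both $s_n$ and $s_{n+1}$ lie between $\sigma/4$ and $4\sigma$. Considering a path from $z$ until it first meets $\partial P(z,r)$, we get
\[
d_k(z,w)\ge r/4,\qquad d_k^*(z,w)\ge r/(4\sigma)\qquad\text{for }k=n,n+1 .
\]
This settles the case $N=n$. So assume $N>n$, in which case $r>r_{n+1}$.

Suppose first that $r\le1$. Then $r\le4^{-n}$ and $\sigma\ge2^{-n-1}$, so $|z-w|\le3$. By \eqref{eq:comparable}, (E1) and (R1),
\[
d_N(z,w)\ge\delta_N(z,w)\ge\delta_{n+1}(z,w)-\sum_{k\ge n+1}\frac{Ar_k}{32}\ge\frac{Ar}8-\frac{Ar}{24}=\frac{Ar}{12}.
\]
Since $\sigma<1$, the same computation gives $d_N^*(z,w)\ge Ar/(12\sigma)$.

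The boxes of radius at least $1$ are balls for one fixed norm. So if $r>1$, every path from $z$ to $w$ contains $\lfloor r\rfloor$ nonoverlapping subpaths, each joining some point $v$ to $\partial P(v,1)$. Now apply the case $r=1$ to each of them.
\end{proof}

The bound on $d_N^*$ is what yields the Poincar\'e inequality.

\begin{lemm}\label{lemm:PI}
For every box $P=P(z,r)$ and every Lipschitz function $u$ on $\R^2$,
\[
\int_P|u-u_P|\le Cr\int_P|\nabla u|_{s_N}.
\]
\end{lemm}

\begin{proof}
By mollification we may assume that $u$ is smooth. Let $\ell^*$ denote length with respect to $d_N^*$, and put $Z_\tau=P\cap\{u=\tau\}$. The metric $dx^2+s_N^2dy^2$ has area element $s_N\,dx\,dy$, and $\ell^*$ is the integral of $1/s_N$ against its length element. Its coarea formula therefore gives
\begin{equation}\label{eq:coarea}
\int_P|\nabla u|_{s_N}=\int_\R\ell^*(Z_\tau)\,d\tau .
\end{equation}
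We claim that for every regular value $\tau$ of $u$,
\begin{equation}\label{eq:iso}
\min\big\{|P\cap\{u>\tau\}|,\,|P\cap\{u<\tau\}|\big\}\le Cr\,\ell^*(Z_\tau).
\end{equation}

Consider the horizontal segments of length $2r$ that make up $P$. Since the length element of $\ell^*$ dominates $|dy|$, those that meet $Z_\tau$ cover an area of at most $2r\,\ell^*(Z_\tau)$. If the remaining segments all lie in $\{u>\tau\}$, or all lie in $\{u<\tau\}$, then \eqref{eq:iso} follows.

Otherwise $Z_\tau$ separates two of the segments, and hence contains an arc joining the left and right sides of $P$. This arc passes through a point $v\in P$ on the vertical line through $z$, and its endpoints are not interior to $P(v,r)$. Lemma \ref{lemm:exit} and \eqref{eq:slowz} give $\ell^*(Z_\tau)\ge cr/\sigma(z,r)$. Thus $|P|\le Cr\,\ell^*(Z_\tau)$, and \eqref{eq:iso} holds again.

The integral over $\tau$ of the left side of \eqref{eq:iso} equals $\int_P|u-M|$, where $M$ is a median of $u$ on $P$. Since $\int_P|u-u_P|\le2\int_P|u-M|$, the lemma follows from Sard's theorem and \eqref{eq:coarea}.
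\end{proof}

\begin{lemm}\label{lemm:balls}
For all $z$ and $r$, we have $B_{d_N}(z,cr)\subset P(z,r)\subset B_{d_N}(z,Cr)$.
\end{lemm}

\begin{proof}
The first inclusion follows from Lemma \ref{lemm:exit}. For the second, let $u=d_N(z,\cdot)$, so that $|\nabla u|_{s_N}\le1$ almost everywhere. By Lemma \ref{lemm:PI} and \eqref{eq:nest}, we have $|u_{P(v,r/4)}-u_{P(v,r)}|\le Cr$ for all $v$ and $r$. Summing over the radii $4^{-k}r$ gives $|u(v)-u_{P(v,r)}|\le Cr$.

Now let $w\in P(z,r)$. By \eqref{eq:slowz}, the intersection of $P(z,r)$ and $P(w,r)$ has measure comparable to that of each box. So Lemma \ref{lemm:PI} gives $|u_{P(z,r)}-u_{P(w,r)}|\le Cr$. Altogether, $d_N(z,w)=|u(w)-u(z)|\le Cr$.
\end{proof}

By Lemmas \ref{lemm:PI} and \ref{lemm:balls}, \eqref{eq:slowr} and Theorem \ref{thm:quoted}(a), Lebesgue measure on $(\R^2,d_N)$ is doubling and supports a $1$-Poincar\'e inequality, with absolute constants.

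\subsection{Passing to the limit}

Since $s_N<1$, we have $d_N(z,w)\le|z-w|$. So a subsequence of $(d_N)$ converges locally uniformly to a $G$-invariant pseudometric $d$. It satisfies
\begin{equation}\label{eq:trivial}
|x-x'|\le d(z,z')\le|z-z'|\qquad\text{for }z=(x,y),\ z'=(x',y').
\end{equation}
From now on, $\sigma(z,r)$ and $P(z,r)$ are taken with $N=\infty$. For fixed $r$ these agree with their counterparts for all large finite $N$. Lemma \ref{lemm:balls} therefore gives
\begin{equation}\label{eq:balls}
B_d(z,cr)\subset P(z,r)\subset B_d(z,Cr).
\end{equation}
Since $\sigma(z,1)=\frac12$, the estimate \eqref{eq:slowr} shows that $r/\sigma(z,r)\le4r^{1/2}$ for $r\le1$. So the boxes about $z$ form a neighborhood base. It follows that $d$ is a proper metric inducing the usual topology. It is geodesic, because midpoints for $d_N$ subconverge to midpoints for $d$.

\begin{prop}\label{prop:plane}
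The Hausdorff measure $\Ha^2_d$ of $(\R^2,d)$ is doubling, supports a $1$-Poincar\'e inequality, and satisfies $\Ha^2_d(B_d(z,r))\simeq r^2/\sigma(z,r)$.
\end{prop}

\begin{proof}
All three statements hold for Lebesgue measure. The volume estimate and doubling follow from \eqref{eq:balls} and \eqref{eq:slowr}. The Poincar\'e inequality follows from Theorem \ref{thm:quoted}(b), since the identity map exhibits pointed measured Gromov--Hausdorff convergence of the chosen subsequence of $(\R^2,d_N)$ to $(\R^2,d)$.

It remains to show that $\Ha^2_d(E)\simeq|E|$ for Borel sets $E$. By \eqref{eq:trivial}, we have $\Ha^2_d(E)\le|E|$. In the other direction, Lemma \ref{lemm:ae} shows that $\sigma(z,r)\to1$ as $r\to0$ for almost every $z$. Hence
\[
\limsup_{r\to0}\frac{|B_d(z,r)|}{r^2}\le C\qquad\text{for almost every }z.
\]
The density theorem for Hausdorff measures \cite[2.10.19]{Fed69} now gives $|E|\le C\,\Ha^2_d(E)$.
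\end{proof}

\subsection{The sphere}

Let $X=\R^2/G$, let $\pi\colon\R^2\to X$ be the projection, and put
\[
d_X(\pi(z),\pi(w))=\min_{w'\in Gw}d(z,w').
\]
The group $G$ acts properly discontinuously by isometries of $d$. Hence $X$ is a geodesic metric sphere, $\pi$ maps $B_d(z,r)$ onto $B_X(\pi(z),r)$, and $\pi$ is a local isometry away from the discrete set $(\frac12\Z)^2$. By \eqref{eq:trivial}, we have $\frac12\le\diam X\le1$.

\begin{prop}\label{prop:positive}
The space $X$ is linearly locally connected and satisfies (1) and (2) of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Let $B$ be a ball in $(\R^2,d)$ whose radius is bounded by an absolute constant. By \eqref{eq:balls}, its Euclidean diameter is bounded, so $\pi|_B$ has bounded multiplicity. Therefore
\[
\int_B\rho\circ\pi\,d\Ha^2_d\simeq\int_{\pi(B)}\rho\,d\Ha^2_X
\]
for every Borel function $\rho\ge0$ on $X$. In particular $\Theta(\pi(z),r)\simeq1/\sigma(z,r)$ for $r\le2$. Now (1) follows from \eqref{eq:slowr}, together with $\sigma<1$ and $\sigma(z,1)=\frac12$.

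If $\rho$ is an upper gradient of $u$ on $X$, then $\rho\circ\pi$ is an upper gradient of $u\circ\pi$. So the Poincar\'e inequality of Proposition \ref{prop:plane} descends to balls in $X$ of radius at most $2$, and hence to all balls. Theorem \ref{thm:quoted}(c) then shows that $X$ is Loewner.

Finally we check linear local contractibility. Let $p=\pi(z)$, and let $r$ be smaller than a suitable absolute constant, so that the two boxes below have Euclidean diameter less than $\frac12$. By \eqref{eq:balls}, the ball $B_X(p,r)$ lies in $\pi(P)$ for a box $P=P(z,Cr)$. If $\pi$ is injective on $P$, then $\pi(P)$ is a closed disk. Otherwise two points of $P$ are exchanged by a half-turn in $G$, whose center $v$ lies in $P$ by convexity. By \eqref{eq:balls}, we have $P\subset P'=P(v,C'r)$ for an absolute constant $C'$. The only identifications in $P'$ come from the half-turn about $v$, so the linear contraction of $P'$ to $v$ descends to $\pi(P')$. In both cases $B_X(p,r)$ lies in a contractible set of diameter at most a constant times $r$. Thus $X$ is linearly locally contractible, and hence linearly locally connected.
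\end{proof}

\begin{rema}\label{rem:lipschitz}
Let $d_E$ be the quotient of the Euclidean metric on $\R^2/G$. This is a polyhedral metric, bi-Lipschitz equivalent to the round one. By \eqref{eq:trivial}, \eqref{eq:balls} and \eqref{eq:slowr}, distinct points $p,q\in X$ satisfy
\[
d_X(p,q)\le d_E(p,q)\le C\,d_X(p,q)\,\omega\big(1/d_X(p,q)\big).
\]
\end{rema}

\subsection{Failure of quasisymmetric embedding}

Together with Proposition \ref{prop:positive}, the next statement completes the proof of Theorem \ref{thm:main}.

\begin{prop}
No nonempty open subset of $X$ embeds quasisymmetrically in an Ahlfors $2$-regular metric space.
\end{prop}

\begin{proof}
Suppose otherwise. Since $\pi(Q)$ is dense in $X$ and $\pi$ is a local isometry on $Q$, we obtain a nonempty open set $V\subset Q$ and a quasisymmetric embedding $F\colon(V,d)\to Y$ with $Y$ Ahlfors $2$-regular. Below, $K_1,K_2,K_3\ge1$ denote constants that depend only on $Y$ and on the function $\eta$ of $F$.

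The set $V$ contains $U_j$ for arbitrarily large $j$. Fix such a $j$, and let $n,N,a,T,T',\psi$ be as in Proposition \ref{prop:obstruction}. Since $n(a)=n$, we have $T=P(z_j,a)$, and so $\diam_dT\le Ca$ by \eqref{eq:balls}. Put $D=\diam F(T)$.

Choose a maximal family of pairwise disjoint boxes $P^i=P_N(w_i,r_N)=P(w_i,r_N)$ with $w_i\in T'$. This family is finite. For any $w\in T'$, the box $P(w,r_N)$ meets some $P^i$. By \eqref{eq:slowz}, the values $s_N(w)$ and $s_N(w_i)$ then differ by a factor of at most $4$, so $w\in5P^i$. Thus the rectangles $5P^i\subset T$ cover $T'$. Put $D_i=\diam F(5P^i)$.

By \eqref{eq:nest} and \eqref{eq:balls}, we have $5P^i\subset B_d(w_i,Cr_N)$, while $d(w_i,w_k)\ge cr_N$ for $k\ne i$. Quasisymmetry gives
\[
D_i\le K_1\,d_Y(F(w_i),F(w_k))\qquad\text{for all }k\ne i .
\]
So the balls $B_Y(F(w_i),D_i/(2K_1))$ are pairwise disjoint. They lie in $B_Y(F(z_j),2D)$, and Ahlfors regularity of $Y$ yields
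\begin{equation}\label{eq:packing}
\sum_iD_i^2\le K_2D^2 .
\end{equation}

For $|\tau|\le a/4$, let $E_\tau$ be the continuum given by Proposition \ref{prop:obstruction}(a). By \eqref{eq:trivial} we have $\diam_dE_\tau\ge a/4$, so \eqref{eq:qsdiam} gives $\diam F(E_\tau)\ge D/K_3$. The connected set $F(E_\tau)$ is covered by those compact sets $F(5P^i)$ for which $\tau\in\psi(5P^i)$. Hence
\[
\frac D{K_3}\le\sum_{i\,:\,\tau\in\psi(5P^i)}D_i .
\]
Integrate over $|\tau|\le a/4$, and apply the Cauchy--Schwarz inequality, Proposition \ref{prop:obstruction}(b) and \eqref{eq:packing}. The result is
\[
\frac{aD}{2K_3}\le\sum_iD_i\,\osc_{5P^i}\psi\le\big(CK_2\,(0.999)^j\big)^{1/2}aD .
\]
This is impossible for large $j$.
\end{proof}

\end{document}
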